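\documentclass[twoside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title{A Compactness Proof of the Stationary Asymptotics\\ for Randomly Forced MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Th}{\Theta}
\newcommand{\bfe}{\hat{e}}
\newcommand{\BBB}{\hat{B}_0}
\newcommand{\Omm}{\hat{\Omega}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\cA}{\mathcal{A}}
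\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}_\eta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\maketitle

\begin{abstract}
F\"oldes, Friedlander, Glatt-Holtz and Richards proved that the stationary states of the
three-dimensional MHD equations with a degenerate random heat source converge, as the Rossby number
$\eps$ and the magnetic Reynolds number $\delta$ vanish, to the unique invariant measure of an active
scalar equation. We give a short, self-contained proof of this theorem. It yields the rate
$(\eps+\delta)^{1/2}$, and this exponent is optimal.

The proof rests on two observations. First, the Markov operator of the limit equation is compact on a
weighted $C^1$ space. This follows from one Gaussian integration by parts, and it reduces the
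Wasserstein contraction to a maximum principle for eigenfunctions. No Malliavin matrix, second
variation, control of the noise or Harris theorem is needed. Second, in a stationary state the
distance of the velocity and magnetic fields from the constitutive law can be bounded directly,
without reference to a solution of the limit equation. This removes the need for stopping times.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The long-time statistics of a randomly forced fluid are described by its stationary states. To
justify a reduced model at this level, one has to show that its stationary states are close to those
of the equations it replaces. For the Moffatt--Loper model of magnetostrophic turbulence in the
Earth's core \cite{ML} this was done by F\"oldes, Friedlander, Glatt-Holtz and Richards \cite{FFGR}.
Their proof depends on the theory of hypoelliptic stochastic PDEs of Hairer and Mattingly
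\cite{HM06,HM08,HM11}. Here we prove their main theorem, including its ergodic part, from textbook
facts alone.

\subsection*{The Stochastic MHD Equations}

The velocity $U$, magnetic field $B$ and temperature $\Th$ are mean-free fields on
$\TT^3=(\RR/2\pi\ZZ)^3$ which solve
\begin{align}
\eps(\partial_tU+U\cdot\nabla U)+\Omm\times U
 &=-\nabla P+\BBB\cdot\nabla B+\delta B\cdot\nabla B+\Th\bfe_3+\nu\Delta U,
 &\nabla\cdot U&=0,\label{eq:vel}\\
\delta(\partial_tB+U\cdot\nabla B-B\cdot\nabla U)&=\BBB\cdot\nabla U+\Delta B,
 &\nabla\cdot B&=0,\label{eq:mag}\\
d\Th+U\cdot\nabla\Th\,dt&=\kappa\Delta\Th\,dt+\sigma dW.&&\label{eq:temp}
\end{align}
The unit vectors $\Omm,\BBB$ and the numbers $\nu,\kappa>0$ are fixed. The noise is
$\sigma W=\sum_j\sigma_jW^j$, where the $W^j$ are independent Brownian motions and the $\sigma_j$ are
non-zero multiples of Fourier modes $\cos(k\cdot x)$, $\sin(k\cdot x)$. There may be finitely or
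infinitely many of them, provided $\sum_j\|\sigma_j\|_{H^3}^2<\infty$. The basic example is a noise
for which
\begin{equation}\label{eq:config}
\text{each of the six modes $\cos x_i$, $\sin x_i$, $i=1,2,3$, is forced.}
\end{equation}

When $\eps=\delta=0$, equations \eqref{eq:vel}--\eqref{eq:mag} are linear and determine the fields
from the temperature. We write this constitutive law as $(U,B)=M\Th=(M_u\Th,M_b\Th)$. The limit
equation is then
\begin{equation}\label{eq:lim}
d\theta+M_u\theta\cdot\nabla\theta\,dt=\kappa\Delta\theta\,dt+\sigma dW,
\end{equation}
and we denote its Markov semigroup by $P_t$.

\subsection*{Summary of Main Results}

Let $(U,B,\Th)$ be a stationary solution of \eqref{eq:vel}--\eqref{eq:temp} which satisfies the
uniform moment condition of \cite{FFGR}, and let $\mu_{\eps,\delta}$ be its law.
\begin{itemize}
\item[(i)] We have $\E\|(U,B)-M\Th\|_{H^1}^2\le C(\eps+\delta)$. Consequently, at any fixed time,
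$\Th$ is within $O((\eps+\delta)^{1/2})$ of the solution of \eqref{eq:lim} with the same initial
value. See Theorem~\ref{thm:finite}.
\item[(ii)] Under H\"ormander's condition, which follows from \eqref{eq:config}, the semigroup $P_t$
contracts a Wasserstein distance at an exponential rate and has exactly one invariant measure $\mu_0$.
See Theorems~\ref{thm:gap} and~\ref{thm:bracket}.
\item[(iii)] Under the same condition, with $L\theta=(M\theta,\theta)$ and the Wasserstein distance
$\WW_{\tilde\rho}$ of \cite{FFGR},
\[
\WW_{\tilde\rho}(\mu_{\eps,\delta},L\mu_0)\le C(\eps+\delta)^{1/2}\qquad\text{for all }\eps,\delta>0 .
\]
See Theorem~\ref{thm:main}. The exponent cannot be improved (Remark~\ref{rmk:sharp}).
\end{itemize}
Item (iii) is the main theorem of \cite{FFGR}, Theorem 5.1 there, with $1/2$ in place of an
unspecified small exponent. Item (ii) recovers Theorems 4.1 and 4.3 of that paper. Its Theorem 3.1, on
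non-stationary data, and its construction of stationary solutions are neither used nor reproved.

The deduction of (iii) from a contraction and a finite time estimate is the one in
\cite{HM08,FGR,FFGR}. The simplification lies in the proofs of these two inputs.

In \cite{FFGR} the contraction comes from \cite{HM08,HM11}. That route uses a quantitative lower bound
for the Malliavin matrix, a control built from its regularized inverse, estimates for the resulting
Skorokhod integral, and a Harris-type theorem. It has since been understood that qualitative
non-degeneracy can suffice. Kuksin, Nersesyan and Shirikyan \cite{KNS} showed this for bounded noise.
For Brownian noise the work closest to ours is that of Lian, Liu and Lu \cite{LLL} and Liu and Lu
\cite{LL}; see also \cite{LinLL}. The criterion in \cite{LL} starts, as we do, from compactness in the
derivative with respect to the data and from density of the range of the derivative with respect to
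the noise. It then constructs finite-dimensional shifts of the Wiener path, bounds their second-order
errors, makes a Gaussian change of variables to obtain a coupling, and applies a weak Harris theorem.
The outcome is a contraction for a H\"older-type cost. That method also covers wave equations, which
ours does not.

We use the same two facts in dual form, and then nothing has to be constructed. Suppose that
observables $\phi_n$ with controlled gradients tend to zero pointwise. Gaussian integration by parts
shows that every weak limit of $\nabla\phi_n(\theta(1))$ is orthogonal to the range of the derivative
with respect to the noise. Hence the limit is zero. Parabolic compactness turns this weak convergence
into norm convergence of $\nabla P_1\phi_n$. So $P_1$ is a compact operator, and a spectral gap follows
once eigenvalues of modulus at least one are excluded. We have not found this compactness argument in
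the literature.

Its ingredients have known sources. The weighted norm, and the Lyapunov estimate which includes the
Jacobian, are from \cite{HM08}. The integration by parts is the one that proves closability of the
Malliavin derivative \cite[Proposition 1.2.1]{Nua}. Density of the range is proved by the method of
Mattingly and Pardoux \cite{MP}, with quadratic variation replaced by roughness at a single time, as
in \cite{FS}. Deriving mixing from compactness properties of a Markov operator is a classical idea
\cite{ITM}. Our path through the frequency lattice in Theorem~\ref{thm:bracket} is that of
\cite{FFGR}, with a shorter computation.

For (i) we use a relative energy, as \cite{FFGR} does. However, we compare $(U,B)$ with $M\Th$ rather
than with $M\theta$. The estimate then decouples from the error in the temperature, and stationarity
removes its time derivative.

\subsection*{Organization of the Paper}

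Section~\ref{sec:pre} fixes the setting and collects the pathwise properties of \eqref{eq:lim}.
Items (i), (ii) and (iii) are proved in Sections~\ref{sec:finite}, \ref{sec:lim} and~\ref{sec:conv}.
The appendix contains the one moment bound that we need.

\section{Preliminaries}\label{sec:pre}

We give $\TT^3$ its normalized measure and write $\|\cdot\|$, $\ip\cdot\cdot$ for the $L^2$ norm and
inner product. Thus $\|\cdot\|\le\|\cdot\|_{L^3}$, and $\|f\|\le\|\nabla f\|$ for mean-free $f$. Let
$H'$ be the space of mean-free scalar functions in $L^2$, and let $\pi_n$ be the projection onto
frequencies $|k|\le n$. Put
\[
Z=\sigma W,\qquad\|\sigma\|^2=\sum_j\|\sigma_j\|^2,\qquad\lambda_0=\frac{\kappa}{4\|\sigma\|^2}.
\]
The process $Z$ is a Brownian motion in $H^3$. Hence $|Z|_T:=\sup_{t\le T}\|Z(t)\|_{H^3}$ has moments
of all orders, and is smaller than any given positive number with positive probability.

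Constants may depend on the fixed data $\nu,\kappa,\Omm,\BBB,\sigma$, on a fixed time $T$, and on the
numbers $\eta,\eta_*,C_0$ introduced below. They never depend on $\eps$ or $\delta$.\footnote{In
\cite{FFGR} the dependence on the noise is written as dependence on $\|\sigma\|$. The constants there
come from \cite{HM11} and involve the individual amplitudes, as ours do.}

For a pair $X=(U,B)$ of mean-free, divergence-free fields let
$\|X\|_{H^1}=\|U\|_{H^1}+\|B\|_{H^1}$. With $\mathsf P$ the Leray projector,
\eqref{eq:vel}--\eqref{eq:mag} read
\begin{equation}\label{eq:abstract}
\partial_t\cE X+\cN(X)+\cA X=(\mathsf P(\Th\bfe_3),0),
\end{equation}
where $\cE X=(\eps U,\delta B)$ and
\begin{align*}
\cA X&=\big(-\nu\Delta U+\mathsf P(\Omm\times U)-\BBB\cdot\nabla B,\ -\Delta B-\BBB\cdot\nabla U\big),\\
\cN(X)&=\big(\mathsf P(\eps U\cdot\nabla U-\delta B\cdot\nabla B),\
 \delta U\cdot\nabla B-\delta B\cdot\nabla U\big).
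\end{align*}
The operator $\cA$ is a Fourier multiplier with $\ip{\cA X}{X}=\nu\|\nabla U\|^2+\|\nabla B\|^2$.
Therefore $M\Th=\cA^{-1}(\mathsf P(\Th\bfe_3),0)$ is bounded from $H^s$ to $H^{s+2}$ for every $s$.

\begin{Def}\label{def:stat}
A \emph{stationary solution} is a process $(X,\Th)$ on a stochastic basis carrying $W$, with the
following properties. It is adapted, is weakly continuous in $L^2$, belongs to
$L^2(\Omega;L^\infty_{loc}L^2\cap L^2_{loc}H^1)$, and solves \eqref{eq:vel}--\eqref{eq:temp} weakly.
Its law $\mu_{\eps,\delta}$ at time $t$ does not depend on $t$, and the energy inequality holds in the
mean:
\begin{equation}\label{eq:energy}
\E\ip{\cA X}{X}\le\E\ip{\Th}{U_3}.
\end{equation}
It satisfies the \emph{moment condition} with constants $\eta_*,C_0>0$ if
\begin{equation}\label{eq:moment}
\E\exp\big(\eta_*(\eps\|U\|^2+\delta\|B\|^2+\|\Th\|_{L^3}^2)\big)\le C_0 .
\end{equation}
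\end{Def}

\begin{Rmk}
These are the Leray-type solutions with which \cite{FFGR} works. The energy inequality is not
displayed in the definition given there, but it is used in the proofs of Theorem 3.1 and Lemma A.4 of
that paper. It holds for the solutions of \cite[Proposition 2.1]{FFGR}: the stationary Galerkin
approximations satisfy \eqref{eq:energy} with equality, and the left side is lower semicontinuous in
the limit.
\end{Rmk}

We turn to the limit equation. Set
\[
N(a,b)=M_ua\cdot\nabla b,\qquad\cB(a,b)=N(a,b)+N(b,a).
\]
Since $M_ua$ is divergence free and $\|M_ua\|_{L^\infty}\le c_*\|a\|$ for some $c_*$, we have
\begin{equation}\label{eq:N}
\|N(a,b)\|\le c_*\|a\|\|\nabla b\|,\qquad\|N(a,b)\|_{H^{-1}}\le C\|a\|\|b\|,\qquad\ip{N(a,b)}{b}=0 .
\end{equation}
The noise is additive, so \eqref{eq:lim} can be solved path by path.

\begin{Prop}\label{prop:path}
For every $\psi\in H'$ and every path $Z\in C([0,T];H^3)$ starting at $0$, equation \eqref{eq:lim} has
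a unique solution $\theta\in C([0,T];H')\cap L^2(0,T;H^1)$ with $\theta(0)=\psi$. It has the following
properties.
\begin{itemize}
\item[(i)] With $S=C|Z|_T\big(1+\int_0^T\|\theta\|\,ds\big)$, for $t\le T$,
\begin{equation}\label{eq:apriori}
\|\theta(t)\|\le e^{-\kappa t}\|\psi\|+S,\qquad\|\theta(t)\|_{L^3}\le\|\psi\|_{L^3}+S .
\end{equation}
Moreover $\sup_{t\le T}\|\theta(t)\|$ is bounded on bounded sets of $(\psi,Z)$.
\item[(ii)] The map $(\psi,Z)\mapsto\theta\in C([0,T];H')$ is $C^1$. For $\xi\in H'$ and
$h\in L^2(0,T;\ell^2)$, its derivative $\zeta$ in the direction $(\xi,\int_0^\cdot\sigma h)$ solves
\begin{equation}\label{eq:lin}
\partial_t\zeta=\kappa\Delta\zeta-\cB(\theta,\zeta)+\sigma h,\qquad\zeta(0)=\xi,
\end{equation}
and
\begin{equation}\label{eq:K}
\|\zeta(t)\|\le K_t\Big(\|\xi\|+\int_0^t\|\sigma h\|\,ds\Big),\qquad
K_t:=\exp\Big(c_*\int_0^t\|\nabla\theta\|\,ds\Big).
\end{equation}
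\item[(iii)] Fix $Z$ and $h$. If $\psi_n\weak\psi$ and $\xi_n\weak\xi$ weakly in $H'$, then
$\theta_n(t)\to\theta(t)$ and $\zeta_n(t)\to\zeta(t)$ strongly in $H'$ for every $t>0$.
\end{itemize}
\end{Prop}

\begin{proof}
By \eqref{eq:N},
\begin{equation}\label{eq:kernel}
\|e^{\kappa t\Delta}N(a,b)\|\le Ct^{-1/2}\|a\|\|b\| .
\end{equation}
Hence Duhamel's formula and the contraction principle give a unique local solution in $C_tH'$. The
function $w=\theta-Z$ solves
\[
\partial_tw+M_u\theta\cdot\nabla w-\kappa\Delta w=\kappa\Delta Z-M_u\theta\cdot\nabla Z .
\]
The drift is bounded and divergence free, and the right side has $L^3$ norm at most
$C|Z|_T(1+\|\theta\|)$. So $w\in L^2_tH^1$, and the usual $L^2$ and $L^3$ estimates give
\eqref{eq:apriori}, even with $\int_0^t$ in place of $\int_0^T$. Gr\"onwall's lemma gives the last
claim of (i), and with it global existence.

The linearization of Duhamel's formula in $\theta$ is the identity plus a Volterra operator with kernel
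$O((t-s)^{-1/2})$, so it is invertible. The implicit function theorem gives the $C^1$ dependence and
\eqref{eq:lin}. Testing \eqref{eq:lin} with $\zeta$ and using \eqref{eq:N} gives \eqref{eq:K}.

In (iii), the functions $\theta_n$ and $\zeta_n$ are bounded in $C([0,T];H')$, by (i) and
\eqref{eq:kernel}. Let
$d(t)=\limsup_n(\|\theta_n(t)-\theta(t)\|+\|\zeta_n(t)-\zeta(t)\|)$. The operator
$e^{\kappa t\Delta}$ is compact for $t>0$. So Duhamel's formula, \eqref{eq:kernel} and Fatou's lemma
give $d(t)\le C\int_0^t(t-s)^{-1/2}d(s)\,ds$ for $t>0$. As $d$ is bounded, iteration shows that it
vanishes there.
\end{proof}

In particular $P_t\phi(\psi)=\E\phi(\theta(t))$ is a Feller Markov semigroup on $H'$. We write
$\mu P_t$ for its action on measures.

\section{Finite Time Convergence Analysis}\label{sec:finite}

\begin{Thm}\label{thm:finite}
Let $\eps,\delta>0$ and let $(X,\Th)$ be a stationary solution satisfying \eqref{eq:moment}. Then
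\begin{equation}\label{eq:Y}
\E\|X-M\Th\|_{H^1}^2\le C(\eps+\delta).
\end{equation}
Let $\theta$ solve \eqref{eq:lim} with the same noise and with $\theta(0)=\Th(0)$. If
$0<6\eta\le\min(\lambda_0,\eta_*)$, then for every $T>0$,
\begin{equation}\label{eq:q}
\E\Big[e^{\eta\|\Th(T)\|^2+\eta\|\theta(T)\|^2}\|\Th(T)-\theta(T)\|\Big]\le C(\eps+\delta)^{1/2}.
\end{equation}
\end{Thm}

\begin{proof}
\emph{The fields.} Put $Y=X-M\Th$. Then \eqref{eq:abstract} becomes
$\partial_t\cE X=-\cA Y-\cN(X)$, and \eqref{eq:energy} says that $\E\ip{\cA Y}{X}\le0$. Hence
\begin{equation}\label{eq:Y1}
\E\|Y\|_{H^1}^2\le C\,\E\ip{\cA Y}{Y}\le C\,|\E\ip{\cA Y}{M\Th}| .
\end{equation}
From \eqref{eq:energy} and \eqref{eq:moment} we also have $\E\|X\|_{H^1}^2\le C\E\|\Th\|^2\le C$.

Apply the product rule to $\ip{\cE X}{M\pi_n\Th}$. Only finitely many Fourier modes are involved, and
those of $X$ are absolutely continuous, so there is no It\^o correction. The expectation of this
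product does not depend on time. Therefore
\[
\E\ip{\cA Y}{M\pi_n\Th}
=\E\ip{\cE X}{M\pi_n(\kappa\Delta\Th-\nabla\cdot(U\Th))}-\E\ip{\cN(X)}{M\pi_n\Th}.
\]
Since $\|U\Th\|_{H^{-1}}\le C\|U\|_{L^6}\|\Th\|$, the first integrand on the right is at most
$C\|\cE X\|\|\Th\|(1+\|X\|_{H^1})$ in absolute value. Each term of $\cN(X)$ is the divergence of a
product containing $\eps U$ or $\delta B$, so
\[
|\ip{\cN(X)}{M\pi_n\Th}|\le C\|\cE X\|\|X\|_{L^6}\|\nabla M\pi_n\Th\|_{L^3}
\le C\|\cE X\|\|X\|_{H^1}\|\Th\| .
\]
These bounds are integrable by \eqref{eq:moment}. Let $n\to\infty$, insert the result in
\eqref{eq:Y1}, and use $\|X\|_{H^1}\le\|Y\|_{H^1}+C\|\Th\|$ and Young's inequality. This gives
\[
\E\|Y\|_{H^1}^2\le C\,\E\big[\|\cE X\|(\|\Th\|+\|\Th\|^2)\big]+C\,\E\big[\|\cE X\|^2\|\Th\|^2\big].
\]
In the first term use $\|\cE X\|\le(\eps+\delta)\|X\|$. In the second use
$\|\cE X\|^2\le(\eps+\delta)(\eps\|U\|^2+\delta\|B\|^2)$. By \eqref{eq:moment} and $\E\|X\|^2\le C$,
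both terms are at most $C(\eps+\delta)$. This proves \eqref{eq:Y}.

\emph{The temperature.} Let $v=U-M_u\Th$ be the first component of $Y$. The difference
$q=\Th-\theta$ satisfies
\[
\partial_tq+U\cdot\nabla q-\kappa\Delta q=-\nabla\cdot\big(\theta(v+M_uq)\big),\qquad q(0)=0 .
\]
By \eqref{eq:apriori}, $\theta\in L^\infty_tL^3$, and so $\theta(v+M_uq)\in L^2_tL^2$. We may test
with $q$; this is justified at the end of the proof. By \eqref{eq:N} we obtain
\[
\frac12\frac d{dt}\|q\|^2+\kappa\|\nabla q\|^2=\ip{\theta v}{\nabla q}-\ip{N(q,\theta)}{q}
\le\kappa\|\nabla q\|^2+C\|\theta\|_{L^3}^2\|v\|_{H^1}^2+c_*\|\nabla\theta\|\|q\|^2 .
\]
By Gr\"onwall's lemma, the random variable in \eqref{eq:q} is at most a constant times
\[
e^{\eta\|\Th(T)\|^2}\cdot K_Te^{\eta\|\theta(T)\|^2}\cdot\sup_{t\le T}\|\theta(t)\|_{L^3}\cdot
\Big(\int_0^T\|v\|_{H^1}^2\,dt\Big)^{1/2}.
\]
The first three factors are bounded in $L^6(\Omega)$. For the first this is \eqref{eq:moment}. For the
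second, apply Lemma~\ref{lem:mom} with $\lambda=6\eta$ conditionally on $\Th(0)$, and then
\eqref{eq:moment}. For the third, combine these two bounds with \eqref{eq:apriori}. The last factor has
$L^2(\Omega)$ norm at most $C(\eps+\delta)^{1/2}$ by \eqref{eq:Y}. H\"older's inequality gives
\eqref{eq:q}.

It remains to justify testing with $q$, since $U\cdot\nabla q$ is only known to be integrable. We use
the standard renormalization \cite{DL}. Let $\beta_R(s)=R^2\log\cosh(s/R)$, so that $\beta_R'$ is
bounded and $0\le\beta_R''\le1$. Mollify the equation in space and test it with $\beta_R'$ of the
mollified $q$. Because $U\cdot\nabla q\in L^1_{t,x}$ and $q\in L^2_tH^1$, the mollification can be
removed. The transport term becomes $\iint U\cdot\nabla\beta_R(q)=0$. Letting $R\to\infty$ gives the
energy identity, by dominated convergence.
\end{proof}

\section{Analysis of the Markovian Dynamics of the Limit System}\label{sec:lim}

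\subsection*{H\"ormander's Condition}

Define spaces of trigonometric polynomials by
\[
\cW_0=\operatorname{span}\{\sigma_j\},\qquad
\cW_{n+1}=\cW_n+\operatorname{span}\{\cB(g,\sigma_j):g\in\cW_n,\ j\ge1\}.
\]
We assume that
\begin{equation}\label{eq:Hor}
\cW:=\bigcup_n\cW_n\ \text{ is dense in }H'.
\end{equation}
This is implied by the condition used in \cite{FFGR}, which asks that $\cW$ contain every Fourier mode.

\subsection*{Wasserstein Metrics}

For $\eta>0$ let $\rho(\psi,\psi')$ be the infimum of $\int_0^1e^{\eta\|c(s)\|^2}\|c'(s)\|\,ds$ over
$C^1$ paths $c$ from $\psi$ to $\psi'$ in $H'$. Then
\begin{equation}\label{eq:rho}
\|\psi-\psi'\|\le\rho(\psi,\psi')\le e^{\eta\|\psi\|^2+\eta\|\psi'\|^2}\|\psi-\psi'\| ,
\end{equation}
so $(H',\rho)$ is complete and separable. The distance $\WW_\rho(\mu_1,\mu_2)$ is the infimum of
$\int\rho$ over couplings of $\mu_1$ and $\mu_2$. By Kantorovich duality \cite[Theorem 5.10]{Vil}, it
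equals the supremum of $\int\phi\,d\mu_1-\int\phi\,d\mu_2$ over bounded $\phi$ that are $1$-Lipschitz
for $\rho$.

Let $\cC$ be the Banach space of $C^1$ functions on $H'$, modulo constants, for which
\[
[\phi]:=\sup_{\psi\in H'}e^{-\eta\|\psi\|^2}\|\nabla\phi(\psi)\|<\infty .
\]
Such a function is $[\phi]$-Lipschitz for $\rho$. In particular
\begin{equation}\label{eq:growth}
|\phi(\psi)-\phi(0)|\le C[\phi]\,e^{2\eta\|\psi\|^2}.
\end{equation}

\subsection*{Compactness and Contractivity}

\begin{Thm}\label{thm:gap}
Assume \eqref{eq:Hor} and let $0<4\eta\le\lambda_0$. There are $C,\gamma>0$ such that, for all
probability measures $\mu_1,\mu_2$ on $H'$ and all $t\ge0$,
\begin{equation}\label{eq:gap}
\WW_\rho(\mu_1P_t,\mu_2P_t)\le Ce^{-\gamma t}\,\WW_\rho(\mu_1,\mu_2).
\end{equation}
Moreover $P_t$ has exactly one invariant measure $\mu_0$. It is ergodic, and
$\int e^{\lambda_0\|\psi\|^2}d\mu_0\le2$.
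\end{Thm}

The hypotheses of the theorem are in force until the end of its proof. Let $\cH=L^2(0,1;\ell^2)$.
Write $J_t\xi$ for the solution of \eqref{eq:lin} with $h=0$, and $Ah$ for the solution at time $1$
with $\xi=0$. Thus $J_t$ is the derivative of $\theta(t)$ with respect to the data, and
$A:\cH\to H'$ is the derivative of $\theta(1)$ with respect to the noise.

For $\phi\in\cC$, the random vector $J_t^*\nabla\phi(\theta(t))$ is continuous in $\psi$. By
\eqref{eq:K} and Lemma~\ref{lem:mom}, it is bounded in $L^2(\Omega)$ for $\psi$ in a ball. So we may
differentiate under the expectation, and the same two estimates give, for $t\le1$,
\begin{equation}\label{eq:grad}
\ip{\nabla P_t\phi(\psi)}{\xi}=\E\ip{\nabla\phi(\theta(t))}{J_t\xi},\qquad
\|\nabla P_t\phi(\psi)\|\le C[\phi]\exp\big(\eta e^{-\kappa t}\|\psi\|^2\big).
\end{equation}
In particular the operators $P_t$, $t\le1$, are uniformly bounded on $\cC$.

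H\"ormander's condition enters only through the next lemma.

\begin{Lem}\label{lem:dense}
For each $\psi\in H'$, the range of $A$ is almost surely dense in $H'$.
\end{Lem}

\begin{proof}
Almost surely, for every rational $t\in(0,1)$ and every $j$,
\begin{equation}\label{eq:rough}
\sigma_j\ \text{ is a limit point in $H'$ of the sequence }\ \sqrt n\,\big(Z(t+1/n)-Z(t)\big).
\end{equation}
Indeed, every term of this sequence has the law of $Z(1)$, which charges each ball centered at
$\sigma_j$. By Fatou's lemma such a ball is visited infinitely often with positive probability. By
Blumenthal's zero-one law that probability is one.

Fix a path satisfying \eqref{eq:rough}, and let $G$ be orthogonal to the range of $A$. Let
$p\in C([0,1];H')\cap L^2(0,1;H^1)$ solve the adjoint of \eqref{eq:lin}, that is,
\begin{equation}\label{eq:adj}
\frac d{dt}\ip pg=-\ip{p}{\kappa\Delta g-\cB(\theta,g)}\quad\text{for smooth }g,\qquad p(1)=G .
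\end{equation}
This is a standard linear parabolic problem, because \eqref{eq:N} gives
\begin{equation}\label{eq:Bp}
|\ip{p}{\cB(a,g)}|\le C\|\nabla p\|\|a\|\|g\| .
\end{equation}
We have $0=\ip G{Ah}=\int_0^1\ip p{\sigma h}\,dt$ for all $h$, so $p(t)\perp\cW_0$ for all $t$. We
show by induction that $p(t)\perp\cW_n$ for all $t$ and $n$. Then $G=p(1)=0$ by \eqref{eq:Hor}.

By \eqref{eq:N} and \eqref{eq:Bp}, the functions $w=\theta-Z$ and $p$ solve a forward and a backward
heat equation with sources in $L^2(0,1;H')$. By the $L^2$ regularity of the heat equation, on compact
subintervals of $(0,1)$ they are continuous in $H^1$ and have time derivatives in $L^2_tH'$. The
Cauchy--Schwarz inequality gives, for every $t\in(0,1)$,
\begin{equation}\label{eq:incr}
\|w(t+\tau)-w(t)\|+\|p(t+\tau)-p(t)\|=o(\sqrt\tau)\qquad\text{as }\tau\downarrow0 .
\end{equation}

Let $g\in\cW_n$ and suppose that $\ip pg\equiv0$. By \eqref{eq:adj},
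$\ip p{\kappa\Delta g-\cB(\theta,g)}\equiv0$. Subtract this identity at the times $t+\tau$ and $t$:
\[
\ip{p(t)}{\cB(\theta(t+\tau)-\theta(t),g)}
=\ip{p(t+\tau)-p(t)}{\kappa\Delta g-\cB(\theta(t+\tau),g)}=o(\sqrt\tau).
\]
The functional $a\mapsto\ip{p(t)}{\cB(a,g)}$ is continuous on $H'$ by \eqref{eq:Bp}. So
\eqref{eq:incr} allows us to replace $\theta$ by $Z$ on the left. Now \eqref{eq:rough} gives
$\ip{p(t)}{\cB(\sigma_j,g)}=0$ for rational $t$, and by continuity for all $t$. This completes the
induction.
\end{proof}

\begin{Lem}\label{lem:compact}
The operator $P_1$ is compact on $\cC$.
\end{Lem}

\begin{proof}
It is enough to show that
\begin{equation}\label{eq:claim}
[\phi_n]\le1\ \text{ and }\ \phi_n\to0\text{ pointwise}\quad\Longrightarrow\quad[P_1\phi_n]\to0 .
\end{equation}
Indeed, a bounded sequence in $\cC$, normalized to vanish at $0$, is uniformly Lipschitz on balls.
As $H'$ is separable, a subsequence converges pointwise. By \eqref{eq:claim}, applied to differences
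of its terms, the image of this subsequence is Cauchy.

Suppose that \eqref{eq:claim} fails. Along a subsequence there are $c>0$, points $\psi_n$ and unit
vectors $\xi_n$ with
\begin{equation}\label{eq:contra}
\ip{\nabla P_1\phi_n(\psi_n)}{\xi_n}\ge c\,e^{\eta\|\psi_n\|^2}.
\end{equation}
By \eqref{eq:grad} the $\psi_n$ are bounded, so we may assume that $\psi_n\weak\psi$ and
$\xi_n\weak\xi$. Write $\theta_n,J_n,A_n$ for the solution and its two derivatives at time $1$,
starting from $\psi_n$. Write $\theta,J,A$ for those starting from $\psi$. All of these are functions
of $W|_{[0,1]}$, and we take $\Omega$ to be the corresponding Wiener space.

By Proposition~\ref{prop:path}(iii) we have $\theta_n\to\theta$, $J_n\xi_n\to J\xi$ and $A_nh\to Ah$
almost surely, for each $h\in\cH$. The last two sequences are bounded in $L^4(\Omega;H')$ by
\eqref{eq:K} and Lemma~\ref{lem:mom}, so they converge in $L^2(\Omega;H')$. By \eqref{eq:growth} and
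Lemma~\ref{lem:mom}, both $\phi_n(\theta_n)$ and $G_n:=\nabla\phi_n(\theta_n)$ are bounded in $L^2$.
Also $\phi_n(\theta_n)\to0$ almost surely, since the $\phi_n$ are uniformly Lipschitz on balls.
Passing to a further subsequence, we have
\[
\phi_n(\theta_n)\weak0\ \text{ in }L^2(\Omega),\qquad G_n\weak G\ \text{ in }L^2(\Omega;H').
\]

We claim that $G=0$. Let $I(h)=\sum_j\int_0^1h_j\,dW^j$. The derivative of $\phi_n(\theta_n)$ along
the shift of $W$ by $\int_0^\cdot h$ is $\ip{G_n}{A_nh}$. Hence, for $h,h'\in\cH$ with $\|h\|_\cH=1$,
\begin{equation}\label{eq:ibp}
\E\Big[e^{iI(h')}\ip{G_n}{A_nh}\Big]
=\E\Big[e^{iI(h')}\big(I(h)-i\ip h{h'}_\cH\big)\,\phi_n(\theta_n)\Big].
\end{equation}
This is the one-dimensional Gaussian integration by parts in the variable $I(h)$, which is standard
normal and independent of $W-I(h)\int_0^\cdot h$. Letting $n\to\infty$ gives
$\E[e^{iI(h')}\ip G{Ah}]=0$ for all $h'$. By uniqueness of Fourier transforms, $\ip G{Ah}=0$ almost
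surely. Let $h$ run through a countable dense subset of the unit sphere. Then $G$ is almost surely
orthogonal to the range of $A$, and $G=0$ by Lemma~\ref{lem:dense}.

By \eqref{eq:grad}, the left side of \eqref{eq:contra} equals $\E\ip{G_n}{J_n\xi_n}$. This tends to
$\E\ip G{J\xi}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
\emph{Small balls are reached.} Let $O_r$ be the ball of radius $r$ about $0$ in $H'$. For each $r>0$
there is $c_r>0$ such that
\begin{equation}\label{eq:access}
\liminf_{t\to\infty}P_t(\psi,O_r)\ge c_r\qquad\text{for every }\psi\in H'.
\end{equation}
Indeed, Lemma~\ref{lem:mom} and Chebyshev's inequality give an $R$, independent of $\psi$, with
$P_t(\psi,O_R)\ge1/2$ for large $t$. Choose $T$ with $e^{-\kappa T}R<r/2$. By
Proposition~\ref{prop:path}(i), every solution starting in $O_R$ is in $O_r$ at time $T$ if $|Z|_T$ is
small enough. That event has positive probability, and \eqref{eq:access} follows from the Markov
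property.

\emph{There is no eigenvalue of modulus at least one.} Let $\phi$ belong to the complexification of
$\cC$, and suppose that $P_1\phi=z\phi$ modulo constants, with $|z|\ge1$. Then for all $n$,
\begin{equation}\label{eq:eigen}
|\phi(\psi)-\phi(\psi')|\le|P_n\phi(\psi)-P_n\phi(\psi')|
\le\iint|\phi(a)-\phi(a')|\,P_n(\psi,da)\,P_n(\psi',da').
\end{equation}
By \eqref{eq:growth} and Lemma~\ref{lem:mom}, the upper limit of the right side as $n\to\infty$ is
bounded independently of $\psi,\psi'$. So $\osc\phi:=\sup|\phi(\psi)-\phi(\psi')|$ is finite. Now
\eqref{eq:access} and \eqref{eq:eigen} give
\[
\osc\phi\le(1-c_r^2)\osc\phi+c_r^2\osc_{O_r}\phi,
\]
that is, $\osc\phi\le\osc_{O_r}\phi$. Letting $r\to0$ shows that $\phi$ is constant, which means zero
in $\cC$.

\emph{Contraction.} Every non-zero spectral value of a compact operator is an eigenvalue. By
Lemma~\ref{lem:compact}, the spectral radius of $P_1$ on $\cC$ is therefore less than one. The
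spectral radius formula and \eqref{eq:grad} give
\begin{equation}\label{eq:gapC}
[P_t\phi]\le Ce^{-\gamma t}[\phi],\qquad t\ge0 .
\end{equation}
Now let $\phi$ be bounded and $1$-Lipschitz for $\rho$. Take a smooth probability density $\chi_n$
supported in the unit ball of $\pi_nH'$, and set
\[
\phi_n(\psi)=\int\phi\big((1-\tfrac1n)\pi_n\psi+\tfrac1ny\big)\chi_n(y)\,dy .
\]
These functions are $C^1$ and converge to $\phi$ pointwise and boundedly. By convexity, the argument
of $\phi$ has squared norm at most $\|\psi\|^2+1$, so $[\phi_n]\le e^\eta$. Applying \eqref{eq:gapC}
to $\phi_n$ and letting $n\to\infty$, we get
\begin{equation}\label{eq:gapLip}
|P_t\phi(\psi)-P_t\phi(\psi')|\le Ce^{-\gamma t}\rho(\psi,\psi').
\end{equation}
Duality gives \eqref{eq:gap}.

\emph{The invariant measure.} For $\psi=0$, It\^o's formula gives
$2\kappa\,\E\int_0^t\|\nabla\theta\|^2ds\le\|\sigma\|^2t$. So the time averages of the laws of
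$\theta$ are tight in $H'$. Any limit point $\mu_0$ is invariant by the Krylov--Bogolyubov argument,
and it inherits the stated moment bound from Lemma~\ref{lem:mom}. Integrate
$P_t\phi(\psi)-P_t\phi(\psi')$ against the product of two invariant measures and let $t\to\infty$. By
\eqref{eq:gapLip} and bounded convergence, the two measures coincide. A unique invariant measure is
ergodic.
\end{proof}

\subsection*{Lie Bracket Computations}

\begin{Thm}\label{thm:bracket}
If \eqref{eq:config} holds, then $\cW$ contains every Fourier mode. In particular \eqref{eq:Hor} holds.
\end{Thm}

\begin{proof}
Let $\MMM(k)$ be the symbol of $M_u$, and put $a(k)=\nu|k|^4+(\BBB\cdot k)^2$. Eliminating the
magnetic field gives $a(k)\MMM+(\Omm\cdot k)\,k\times\MMM=k\times(\bfe_3\times k)$, so that
\[
\MMM(k)=\frac{a(k)\,k\times(\bfe_3\times k)+|k|^2(\Omm\cdot k)\,\bfe_3\times k}
{a(k)^2+|k|^2(\Omm\cdot k)^2}.
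\]
Thus $\MMM$ is bounded and $\MMM(k)\cdot k=0$. On the vertical axis $\MMM$ vanishes, and off that axis
its third component $\MMM_3$ is positive. Extending $\cB$ complex bilinearly, we have
\[
\cB(e^{ik\cdot x},e^{il\cdot x})=i\,c(k,l)\,e^{i(k+l)\cdot x},\qquad
c(k,l)=\MMM(k)\cdot l+\MMM(l)\cdot k=(\MMM(k)+\MMM(l))\cdot(k+l).
\]
Let $\mathcal K$ be the set of $k$ with $e^{ik\cdot x}\in\cW+i\cW$. It contains the six vectors
$l=\pm\bfe_1,\pm\bfe_2,\pm\bfe_3$. For each of them, $k\in\mathcal K$ and $c(k,l)\ne0$ imply
$k+l\in\mathcal K$.

For $k$ off the axis, $c(k,\pm\bfe_3)=\pm\MMM_3(k)\ne0$. So $\mathcal K$ contains the whole vertical
line through each of its off-axis points. For horizontal $l$ and fixed $k_1,k_2$, we have
$c(k,l)=\MMM_3(l)k_3+O(1)$, which is non-zero for large $k_3$. So we can pass from any such line to the
adjacent ones. As $\ZZ^2\setminus\{0\}$ is connected, $\mathcal K$ contains all off-axis points.
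Finally, if $n\ne0$ and $k=n\bfe_3-\bfe_1$, then $c(k,\bfe_1)=n(\MMM_3(k)+\MMM_3(\bfe_1))\ne0$. Hence
$n\bfe_3\in\mathcal K$ as well.
\end{proof}

\section{Convergence of Statistically Steady States}\label{sec:conv}

On triples with $X\in H^1$ and $\Th\in H'$ we use the metric of \cite{FFGR},
\[
\tilde\rho\big((X,\Th),(X',\Th')\big)=\|U-U'\|_{H^1}+\|B-B'\|_{H^1}+\rho(\Th,\Th'),
\]
and its Wasserstein distance $\WW_{\tilde\rho}$. We write $L\mu$ for the image of a measure $\mu$ under
$L\psi=(M\psi,\psi)$.

\begin{Thm}\label{thm:main}
Assume \eqref{eq:Hor}, for instance \eqref{eq:config}, and let $\mu_0$ be the unique invariant measure
of \eqref{eq:lim}. Fix $\eta_*,C_0>0$ and $0<\eta\le\frac16\min(\lambda_0,\eta_*)$. There is a constant
$C$ such that, for all $\eps,\delta>0$ and every stationary state $\mu_{\eps,\delta}$ of
\eqref{eq:vel}--\eqref{eq:temp} satisfying \eqref{eq:moment},
\begin{equation}\label{eq:main}
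\WW_{\tilde\rho}(\mu_{\eps,\delta},L\mu_0)\le C(\eps+\delta)^{1/2}.
\end{equation}
Consequently, for every observable $\phi$ which is Lipschitz for $\tilde\rho$,
\begin{equation}\label{eq:obs}
\Big|\int\phi\,d\mu_{\eps,\delta}-\int\phi(M\psi,\psi)\,d\mu_0(\psi)\Big|
\le C\|\phi\|_{\mathrm{Lip},\tilde\rho}\,(\eps+\delta)^{1/2}.
\end{equation}
\end{Thm}

The bound \eqref{eq:obs} covers the class $V(H)$ of \cite{FFGR}. Indeed, suppose that the derivatives
of a $C^1$ function in $U$ and $B$ are bounded as functionals on $H^1$, and that its derivative in
$\Th$ is bounded by a multiple of $e^{\eta\|\Th\|^2}$. Integration along paths shows that its Lipschitz
constant is at most the sum of the three bounds.

\begin{proof}
Let $\mu$ be the temperature marginal of $\mu_{\eps,\delta}$. Choose $T$ so that the factor
$Ce^{-\gamma T}$ in \eqref{eq:gap} is at most $1/2$. In Theorem~\ref{thm:finite}, the pair
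$(\Th(T),\theta(T))$ is a coupling of $\mu$ and $\mu P_T$. By \eqref{eq:rho}, \eqref{eq:q} and
\eqref{eq:gap},
\[
\WW_\rho(\mu,\mu_0)\le\WW_\rho(\mu,\mu P_T)+\WW_\rho(\mu P_T,\mu_0P_T)
\le C(\eps+\delta)^{1/2}+\tfrac12\WW_\rho(\mu,\mu_0).
\]
The left side is finite, by \eqref{eq:rho} and the exponential moments of $\mu$ and $\mu_0$. Hence
$\WW_\rho(\mu,\mu_0)\le C(\eps+\delta)^{1/2}$.

The pair $((X,\Th),L\Th)$ is a coupling of $\mu_{\eps,\delta}$ and $L\mu$, and
$\tilde\rho(L\psi,L\psi')\le C\rho(\psi,\psi')$. Therefore
\[
\WW_{\tilde\rho}(\mu_{\eps,\delta},L\mu_0)\le\E\|X-M\Th\|_{H^1}+C\,\WW_\rho(\mu,\mu_0),
\]
and \eqref{eq:main} follows from \eqref{eq:Y}. Integrating $\phi$ against couplings gives
\eqref{eq:obs}.
\end{proof}

\begin{Rmk}\label{rmk:sharp}
The exponent $1/2$ is optimal. Assume \eqref{eq:config}, take $\eps=\delta$, and put $Y=X-M\Th$ and
$g=M(\cos x_1)\ne0$. Integrating the equations over $[0,\eps]$ gives
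\[
\ip{MZ(\eps)}g=\ip{Y(0)-Y(\eps)}g-\frac1\eps\int_0^\eps\ip{\cA Y}g\,dt+R .
\]
Here $R$ collects the time integrals of $\eps^{-1}\cN(X)$ and of the drift of $M\Th$, tested with $g$.
Since $\E(\|X\|^2+\|\Th\|^2)\le C$, we have $\E|R|\le C\eps$. The left side is a centered Gaussian whose
variance is a positive multiple of $\eps$. By stationarity, $\E\|Y\|_{H^1}\ge c\sqrt\eps$ for small
$\eps$, with $c>0$. The observable $\|X-M\Th\|_{H^1}$ is Lipschitz for $\tilde\rho$ and vanishes on the
range of $L$. Hence $\WW_{\tilde\rho}(\mu_{\eps,\eps},L\mu_0)\ge c'\sqrt\eps$ with $c'>0$.
\end{Rmk}

\appendix

\section{Moment Bounds}

The following estimate is a variant of those in \cite{HM06,HM08}. Recall $K_t$ from \eqref{eq:K}.

\begin{Lem}\label{lem:mom}
Let $\theta$ solve \eqref{eq:lim} with $\theta(0)=\psi\in H'$, and let $0<\lambda\le\lambda_0$. For all
$t\ge0$,
\[
\E e^{\lambda\|\theta(t)\|^2}\le2\exp\big(\lambda e^{-\kappa t}\|\psi\|^2\big).
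\]
For every $r\ge0$ and $T>0$ there is $C=C(r,\lambda,T)$ such that, for $t\le T$,
\[
\E\Big[K_t^r\,e^{\lambda\|\theta(t)\|^2}\Big]\le C\exp\big(\lambda e^{-\kappa t}\|\psi\|^2\big).
\]
\end{Lem}

\begin{proof}
Fix $t$ and put $b(s)=\lambda e^{\kappa(s-t)}$ for $s\le t$. By It\^o's formula and the Poincar\'e
inequality,
\[
d\big(b\|\theta\|^2\big)\le b\big(\|\sigma\|^2-\kappa\|\nabla\theta\|^2\big)ds+dm,\qquad
dm=2b\ip\theta{dZ}.
\]
Since $b\le\lambda_0$, we have $\int_0^tb\|\sigma\|^2ds\le\frac14$ and
$\frac12d\langle m\rangle\le2b^2\|\sigma\|^2\|\theta\|^2ds\le\frac\kappa2b\|\nabla\theta\|^2ds$. Thus
\[
\lambda\|\theta(t)\|^2+\frac{\kappa\lambda}2e^{-\kappa t}\int_0^t\|\nabla\theta\|^2ds
\le\lambda e^{-\kappa t}\|\psi\|^2+\frac14+m_t-\frac12\langle m\rangle_t .
\]
Exponentiate and use $\E\exp(m_t-\frac12\langle m\rangle_t)\le1$. The first bound follows at once. The
second follows because
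$rc_*\|\nabla\theta\|\le\frac{\kappa\lambda}2e^{-\kappa T}\|\nabla\theta\|^2+C(r,\lambda,T)$.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{DL} R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and
Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{FFGR} J. F\"oldes, S. Friedlander, N. Glatt-Holtz and G. Richards, \emph{Asymptotic analysis
for randomly forced MHD}, arXiv:1604.06352 (2016). Statement numbers refer to the arXiv version.

\bibitem{FGR} J. F\"oldes, N. Glatt-Holtz and G. Richards, \emph{Large Prandtl number asymptotics in
randomly forced turbulent convection}, arXiv:1504.02904 (2015).

\bibitem{FS} P. Friz and A. Shekhar, \emph{Doob--Meyer for rough paths}, Bull. Inst. Math. Acad. Sin.
(N.S.) \textbf{8} (2013), 73--84.

\bibitem{HM06} M. Hairer and J.~C. Mattingly, \emph{Ergodicity of the 2D Navier--Stokes equations with
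degenerate stochastic forcing}, Ann. of Math. \textbf{164} (2006), 993--1032.

\bibitem{HM08} M. Hairer and J.~C. Mattingly, \emph{Spectral gaps in Wasserstein distances and the 2D
stochastic Navier--Stokes equations}, Ann. Probab. \textbf{36} (2008), 2050--2091.

\bibitem{HM11} M. Hairer and J.~C. Mattingly, \emph{A theory of hypoellipticity and unique ergodicity
for semilinear stochastic PDEs}, Electron. J. Probab. \textbf{16} (2011), 658--738.

\bibitem{ITM} C.~T. Ionescu Tulcea and G. Marinescu, \emph{Th\'eorie ergodique pour des classes
d'op\'erations non compl\`etement continues}, Ann. of Math. \textbf{52} (1950), 140--147.

\bibitem{KNS} S. Kuksin, V. Nersesyan and A. Shirikyan, \emph{Exponential mixing for a class of
dissipative PDEs with bounded degenerate noise}, Geom. Funct. Anal. \textbf{30} (2020), 126--187.

\bibitem{LLL} Z. Lian, R. Liu and K. Lu, \emph{Unique ergodicity for the projective process of the 2D
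Navier--Stokes equation with nondegenerate noise}, arXiv:2608.18075 (2026).

\bibitem{LinLL} Q. Lin, R. Liu and K. Lu, \emph{Spectral gap for the stochastic primitive equations
under degenerate Brownian forcing}, arXiv:2610.05814 (2026).

\bibitem{LL} R. Liu and K. Lu, \emph{Spectral gap for the three-dimensional damped cubic wave equation
with degenerate noise}, arXiv:2608.28459 (2026).

\bibitem{MP} J.~C. Mattingly and \'E. Pardoux, \emph{Malliavin calculus for the stochastic 2D
Navier--Stokes equation}, Comm. Pure Appl. Math. \textbf{59} (2006), 1742--1790.

\bibitem{ML} H.~K. Moffatt and D.~E. Loper, \emph{The magnetostrophic rise of a buoyant parcel in the
Earth's core}, Geophys. J. Int. \textbf{117} (1994), 394--402.

\bibitem{Nua} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{Vil} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

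\end{thebibliography}
\end{footnotesize}

\end{document}
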